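\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Rm{\mathbb R}
\def\cE{\mathcal E}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks \numberwithin{equation}{section}

\title[Biomixing with two densities]{Biomixing by chemotaxis with two densities: exact fertilization laws in the critical reaction case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiselev and Ryzhik showed, in a model with one density, that chemotaxis can make a weak reaction efficient. They left open the system in which sperm and eggs have separate densities and only the sperm follow the signal. We determine the efficiency of the reaction for this system in the plane, with a quadratic reaction of strength $\epsilon$. The ambient flow is steady with bounded stream function, and the eggs are carried along bounded streamlines. Without chemotaxis, fertilization takes a time exponential in $1/\epsilon$. We prove that chemotaxis of any strength $\chi>0$ makes this time polynomial. For equal amounts of sperm and eggs we find the exact asymptotics of the unfertilized mass, for all $\epsilon$ and $\chi$. For periodic flows we compute the weak coupling limit on polynomial time scales, and identify a critical mass of eggs. In still water we also determine how much diffusion of the eggs destroys the effect. No symmetry of the data is assumed.
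\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to find out how much a chemical signal sent by one species speeds up its reaction with another. The example we have in mind is broadcast spawning. Corals and many other marine invertebrates shed their gametes into the sea, and coral gametes meet on its surface. The eggs emit a substance that guides the sperm; see \cite{CZ} for a review. The reaction is weak, since only a small part of the surface of an egg is receptive \cite{Vogel}. Models based on turbulent diffusion alone \cite{DS} give fertilization rates far below many of those measured in the field.

Kiselev and Ryzhik \cite{KR10,KR12} proposed chemotaxis as an explanation. They assumed that sperm and eggs share one density, which obeys a Keller-Segel equation with advection and with an absorption term of strength $\epsilon$. The natural case, a quadratic reaction in the plane, is critical and is the subject of \cite{KR12}. Without chemotaxis the mass then decays roughly like $(\epsilon\log t)^{-1}$. With strong chemotaxis most of it reacts in a time independent of $\epsilon$. Related single density models are treated in \cite{AKKL,DK}. The mechanism is chemotactic collapse, and it depends on the eggs being attracted as well as the sperm. The case of two densities, only one of which is chemotactic, was posed as a problem in \cite{KR10}.

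The closest work on this problem is that of Kiselev, Nazarov, Ryzhik and Yao \cite{KNRY}. They consider immobile eggs, no flow and radial data. They bound the time in which half of the eggs react, assuming that the attraction is strong and that $\epsilon$ times the mass of sperm is larger still. An, Kiselev and Yao \cite{AKY} estimate the reaction time for flux-limited chemotaxis, and Gong and Kiselev \cite{GK} do so in one dimension. Other estimates for systems are in \cite{CKL,ES}. To our knowledge, the exact amount that reacts has not been determined in any of these settings, and no gain in the order of the reaction time was known for weak chemotaxis.

We study the system
\begin{equation}\label{sys}
\begin{aligned}
\partial_t s+u\cdot\nabla s&=\Delta s-\chi\nabla\cdot(s\,\nabla G*\rho)-\epsilon s\rho,\\
\partial_t\rho+u\cdot\nabla\rho&=\kappa\Delta\rho-\epsilon s\rho,\qquad x\in\Rm^2,
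\end{aligned}
\end{equation}
where $s$ is the density of sperm, $\rho$ is the density of eggs, and $G(x)=-\frac1{2\pi}\log|x|$. The data $s_0,\rho_0\ge0$ are smooth, compactly supported and not identically zero. The flow is $u=\nabla^\perp H$, where $H(x)$ is bounded together with all its derivatives. The maximum principle gives $\rho\le\|\rho_0\|_\infty$ and $s\le\|s_0\|_\infty e^{\chi\|\rho_0\|_\infty t}$. Hence the solution is global and smooth, and it has Gaussian decay in $x$. We write
\[
S(t)=\int_{\Rm^2}s\,dx,\qquad E(t)=\int_{\Rm^2}\rho\,dx .
\]
Both masses decrease, and $S(t)-E(t)=S_0-E_0$.

Except in Theorem~\ref{diffeggs}, we make the following assumption:
\begin{equation}\label{conf}
\kappa=0,\ \text{ and the trajectories of $u$ starting in }\operatorname{supp}\rho_0\text{ stay in a bounded set.}
\end{equation}
Thus the eggs drift but do not swim. The condition on trajectories holds for all data if $u=0$, which is the model of \cite{KNRY}. It also holds for all data if $u$ is a compactly supported vortex, or the cellular flow $H=A\sin x_1\sin x_2$.

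The flow enters the decay laws through a single function. Let $p(x,y,t)$ be the fundamental solution of $\partial_t\phi+u\cdot\nabla\phi=\Delta\phi$, and set
\[
\sigma(t)=\int_1^t p(0,0,\tau)\,d\tau .
\]
This is comparable to $\log t$ for large $t$ (see Proposition~\ref{test}), and equals $\frac1{4\pi}\log t$ if $u=0$.

\begin{theorem}\label{free}[Decay in the absence of chemotaxis]
Let $\chi=0$. Then $E(t)\ge E_0(1+t)^{-C\epsilon}$, with $C$ independent of $\epsilon$. If $S_0=E_0$, then
\begin{equation}\label{freelaw}
E(t)=(1+o(1))\frac{\log\sigma(t)}{\epsilon\,\sigma(t)}\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

The first bound is elementary; compare \cite[Section 2.1]{KNRY}. It says that a time $e^{c/\epsilon}$ is needed to fertilize a fixed fraction of the eggs. The rate $\log\log t/\log t$ in \eqref{freelaw} appears in \cite{KR12} as an upper bound for the single equation. For the system it is the true rate.

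Our main result is the following.

\begin{theorem}\label{main}[Decay with chemotaxis]
Let $\chi>0$ and $S_0\ge E_0$.

a. There is a constant $C$, independent of $\epsilon$, such that for all $0<\epsilon\le1$ and $t\ge2$,
\begin{equation}\label{unif}
E(t)\le C\,\frac{\log(2+1/\epsilon)}{\log t}.
\end{equation}

b. For every $\delta>0$ there is $\delta'>0$ such that, whenever $\epsilon\le\delta'$ and $E(t)\le\delta'$,
\begin{equation}\label{sharp}
\Big|\chi E(t)\sigma(t)-\log_+\frac{E(t)}{\epsilon S(t)}\Big|\le\delta\log\frac1\epsilon .
\end{equation}

c. If $S_0=E_0$, then for every $\epsilon>0$,
\begin{equation}\label{exact}
E(t)=(1+o(1))\frac{w}{\chi\,\sigma(t)}\qquad\text{as }t\to\infty,
\end{equation}
where $w$ is the positive root of $1+(w-1)e^w=\chi/\epsilon$.
\end{theorem}

\noindent\it Remarks. \rm
1. By \eqref{unif}, every prescribed fraction of the eggs is fertilized in a time polynomial in $1/\epsilon$, however small $\chi$ is. By \eqref{sharp}, a small level $E$ is reached when $\sigma(t)\approx\log(1/\epsilon)/(\chi E)$. To leading order this depends neither on the shape of the data nor on the excess of sperm.\\
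2. The constant $w/\chi$ decreases with $\chi$, and is asymptotic to $\chi^{-1}\log(\chi/\epsilon)$ when $\chi/\epsilon$ is large. So the coupling affects the unfertilized mass only through its logarithm.\\
3. Complete independence of $\epsilon$, as in \cite{KR12}, is impossible for \eqref{sys}, because
\begin{equation}\label{triv}
E_0-E(t)\le\epsilon S_0\|\rho_0\|_\infty t .
\end{equation}

\smallskip
For periodic flows we can also describe the stage in which $E$ is not yet small. Let $N_j$ be periodic solutions of $(\Delta+u\cdot\nabla)N_j=-u_j$. The effective diffusivity is $D_{jk}=\delta_{jk}+\langle\nabla N_j\cdot\nabla N_k\rangle$, where the brackets denote the mean over a period cell. For $\gamma>0$ there is a unique number $Q(\gamma)$ for which the equation
\begin{equation}\label{eig}
\sum_{j,k}D_{jk}\partial_j\partial_k\phi=\frac{\gamma Q(\gamma)}{\pi}\,\frac{\phi}{|x|^2},\qquad x\neq0,
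\end{equation}
has a positive solution homogeneous of degree $2\gamma$. Indeed, \eqref{eig} is a principal eigenvalue problem on the unit circle. The eigenvalue is simple, so $Q$ is continuous. Taking $\phi=|x|^2$ shows that $Q(1)=2\pi\tr D$. If $D=D_*I$, then $Q(\gamma)=4\pi D_*\gamma$.

\begin{theorem}\label{periodic}[The weak coupling limit]
Let $H$ be periodic, let $\chi>0$, and let $S_0,E_0$ be arbitrary. Then for $\beta\ne1$,
\begin{equation}\label{curve}
\lim_{\epsilon\to0}E(\epsilon^{-\beta})=\cE(\beta):=
\begin{cases}
E_0,&0\le\beta<1,\\[1mm]
\max\big\{E_0-S_0,\ \min\{E_0,\ Q(1/\beta)/\chi\}\big\},&\beta>1 .
\end{cases}
\end{equation}
\end{theorem}

Thus $2\pi\tr D/\chi$ is a critical mass of eggs. If there is enough sperm, the excess over this mass is fertilized in time $\epsilon^{-1+o(1)}$. In still water the critical mass is $4\pi/\chi$, and a lower level $E<E_0$ is reached in time $\epsilon^{-4\pi/(\chi E)+o(1)}$.

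Finally, we let the eggs diffuse.

\begin{theorem}\label{diffeggs}[Diffusing eggs]
Let $u=0$, $\chi>0$ and $\kappa=\epsilon^\nu$ with $\nu\ge0$. If $\min(\beta,\nu)\ne1$, then
\[
\lim_{\epsilon\to0}E(\epsilon^{-\beta})=\cE\big(\min(\beta,\nu)\big),
\]
where $\cE$ is given by \eqref{curve} with $Q(\gamma)=4\pi\gamma$.
\end{theorem}

So the polynomial stage ends at time $1/\kappa$, when the eggs begin to disperse. If $\nu<1$, no fixed $\chi$ produces such a stage.

Here is a heuristic explanation of these laws. Most of the sperm is at distance $\sqrt t$ from the eggs. Between that distance and the eggs it descends a logarithmic potential well of depth about $\chi E\sigma(t)$, which raises its density at the eggs by a power of $t$. A quasi-stationary computation gives
\[
\frac{dE}{d\sigma}=-kES,\qquad \frac1k=\frac{e^{-\chi E\sigma}}{\epsilon}+\frac{1-e^{-\chi E\sigma}}{\chi}.
\]
This is a version of Debye's formula \cite{Debye} for a reaction in an attracting field, and $E=S=w/(\chi\sigma)$ is an exact solution. No collapse is involved. In fact, the proofs of Theorems~\ref{main}a,b and~\ref{periodic} use the chemotactic velocity only through the bounds \eqref{drift} below. They remain valid if the swimming speed saturates at large gradients.

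The difficulty is that a general flow has no effective diffusivity, and that the drift in \eqref{sys} is neither a gradient nor stationary. We construct exact test functions for the dual operator with a frozen mass of eggs, and control them through their level sets. We then use slightly convex and slightly concave powers of these functions to absorb the change of $E$ in time. The use of duality for this problem comes from \cite{KNRY}. Power Lyapunov functions for drifts of size $1/|x|$ go back to Lamperti \cite{Lam}. In the absence of chemotaxis our test function is a planar fundamental solution, as in \cite{KN}. Lemma~\ref{local} follows the entropy method of Nash \cite{Nash}, and the correctors in Section~\ref{persec} are those of classical homogenization \cite{BLP}.

\section{Linear estimates}\label{linsec}

In what follows, $C$ and $c$ are positive constants that may depend on $\chi$, $H$, the data, and an upper bound for $\epsilon$. They do not depend on $\epsilon$ otherwise. Further dependence is shown by a subscript or stated in the text.

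The system is invariant under $s\mapsto L^2s(Lx,L^2t)$, $\rho\mapsto L^2\rho(Lx,L^2t)$, $H\mapsto H(Lx)$. This scaling preserves masses and changes $\sigma$ by a bounded amount. So we may assume that $s_0$ and all $\rho(\cdot,t)$ are supported in the unit disc $B_1$. Put $b=\chi\nabla G*\rho$. Since $\rho$ is bounded,
\begin{equation}\label{drift}
|b|\le C\sqrt{E}\ \text{ in }\Rm^2,\qquad |b-\chi E\nabla G|\le CE|x|^{-2}\ \text{ for }|x|\ge2 .
\end{equation}

We have $\Delta v-u\cdot\nabla v=\nabla\cdot(\nabla v+H\nabla^\perp v)$. This is a uniformly elliptic operator in divergence form, so the following classical estimates apply at every scale.

\begin{theorem}[Moser \cite{Moser}, Aronson and Serrin \cite{AS}]\label{moser}
Let $v\ge0$ be a weak solution of $\partial_tv+u\cdot\nabla v=\Delta v-\nabla\cdot(bv)-Vv$ in $B_{4r}(x)\times(t-4r^2,t+2r^2)$, where $r|b|+r^2|V|\le\Lambda$. Let $P=B_r(x)\times[t-r^2,t]$. Then
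\[
\sup_Pv\le C\inf_{B_r(x)}v(\cdot,t+r^2),\qquad v(x,t)^2\le\frac{C}{r^4}\iint_Pv^2,
\]
and $|v(y,t)-v(x,t)|\le C(|x-y|/r)^\alpha\sup_Pv$ for $y\in B_r(x)$. Here $C$ and $\alpha>0$ depend only on $\|H\|_\infty$ and $\Lambda$.
\end{theorem}

We also use the Gaussian bound of Norris \cite{Norr}:
\begin{equation}\label{gauss}
p(x,y,t)\le Ct^{-1}\exp(-|x-y|^2/Ct).
\end{equation}

Let $A_0=B_2$ and $A_k=\{2^k\le|x|<2^{k+1}\}$ for $k\ge1$. Given times $1\le t_1<t_2$, set
\[
m_k=\int_{t_1}^{t_2}\inf_{A_k}s\,dt,\qquad M_k=\int_{t_1}^{t_2}\sup_{A_k}s\,dt .
\]
Let $m$ and $M$ be the same integrals with $B_1$ in place of $A_k$. The equation for $\rho$ gives
\begin{equation}\label{expo}
\epsilon m\le\log\frac{E(t_1)}{E(t_2)}\le\epsilon M .
\end{equation}

\begin{lemma}\label{harn}
For all $k\ge0$ and $R\ge1$,
\begin{equation}\label{har}
M_k\le C\big(m_k+S(t_2)\big),\qquad
\int_{t_1}^{t_2}\sup_{B_R}s\,dt\le C_R\Big(\int_{t_1}^{t_2}\inf_{B_R}s\,dt+S(t_2)\Big).
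\end{equation}
If $T\ge1$, $0\le t\le T$ and $|x|\ge4\sqrt T$, then
\begin{equation}\label{tail}
s(x,t)\le CT^{-1}e^{-|x|/\sqrt T}.
\end{equation}
\end{lemma}

\begin{proof}
Outside $B_1$ there is no reaction, $|b|\le C/|x|$, and $s$ remains a solution when extended by zero to $t<0$. Harnack's inequality along a chain of discs gives
\begin{equation}\label{chain}
\sup_{A_k}s(\cdot,t)\le C\inf_{A_k}s(\cdot,t+4^k),\qquad k\ge1,\ t\ge0 .
\end{equation}
Integrate in $t$. The infimum over $A_k$ is at most $4^{-k}S$, so the times after $t_2$ contribute at most $CS(t_2)$. The bound on $B_R$, which includes the case $k=0$, follows in the same way with time lag $1$.

Let $r=\sqrt T$ and $\omega=(e^{|x|/r-2}-1)_+$. By \eqref{chain}, $s\le C/T$ for $2r\le|x|\le3r$. Also $|\nabla\omega|\le2\omega/r$ for $|x|\ge3r$. Multiplying the equation in divergence form by $s\omega^2$, we get
\[
\frac{d}{dt}\int s^2\omega^2\,dx\le C\int s^2\big(|\nabla\omega|^2+|b|^2\omega^2\big)\,dx\le\frac CT\int s^2\omega^2\,dx+\frac C{T^2}.
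\]
Hence $\int s^2\omega^2\,dx\le C/T$ for $t\le T$. The second estimate of Theorem~\ref{moser}, with radius $r/2$, gives \eqref{tail}.
\end{proof}

Now we build the test functions. Fix a smooth radial $\zeta\ge0$, supported in $B_1$, with $\int\zeta\,dx=1$. For $q\ge0$ let
\[
b_q=q\nabla G*\zeta,\qquad L_q=\Delta+(u+b_q)\cdot\nabla .
\]
Then $\nabla\cdot b_q=-q\zeta$, and $b_q=-qx/(2\pi|x|^2)$ outside $B_1$.

\begin{proposition}\label{test}
For $0\le q\le\chi E_0+1$ there is a smooth function $a=a_q$ on $\Rm^2$ with $a(0)=0$ and
\begin{equation}\label{aeq}
L_qa+q|\nabla a|^2=\zeta,
\end{equation}
which has the following properties, with constants independent of $q$. Let $z_k=\max_{|x|\le2^k}a$. For $l\ge k\ge0$,
\begin{gather}
|a-z_k|\le C\ \text{ on }A_k,\qquad c\le\int_{A_k}|\nabla a|^2\,dx\le C,\label{aann}\\
c(l-k)-C\le z_l-z_k\le C(l-k).\label{agrow}
\end{gather}
The function $\sigma_q(t)=\max_{|x|\le\sqrt t}a$ satisfies
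\begin{equation}\label{asigma}
|\sigma_q(t)-\sigma(t)|\le C(1+q\log t),\qquad t\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $q>0$. For large $R$, solve $L_q\Phi=q\zeta\Phi$ in $B_R$ with $\Phi=1$ on the boundary. By the maximum principle, $0<\Phi<1$ in $B_R$. The function $a=q^{-1}\log(\Phi/\Phi(0))$ satisfies \eqref{aeq}, which can be written as
\begin{equation}\label{adiv}
\nabla\cdot\big(e^{qa}(q\nabla a+u+b_q)\big)=0 .
\end{equation}
Integrate over $\{a<z\}$, where $z$ is a regular value below the boundary value. The factor $e^{qa}$ is constant on the boundary of this set, and $u$ has zero flux. So
\begin{equation}\label{level}
\int_{\{a=z\}}|\nabla a|=-\frac1q\int_{\{a=z\}}b_q\cdot\frac{\nabla a}{|\nabla a|}=\int_{\{a<z\}}\zeta\,dx\le1 .
\end{equation}
By the coarea formula, for all $z<z'$,
\begin{equation}\label{band}
\int_{\{z<a<z'\}}|\nabla a|^2\,dx\le z'-z .
\end{equation}

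We claim that $\osc_{A_k}a\le C$ if $2^{k+2}<R$. Let $k\ge1$, and suppose that $a(x)<z<z'<a(x')$ with $x,x'\in A_k$. We have $L_q\Phi\ge0$, with equality outside $B_1$. By the maximum principle, every component of $\{a>z'\}$ reaches $\partial B_R$, and every component of $\{a<z\}$ meets $B_1$. So each of these two sets contains a curve of diameter at least $2^{k-1}$ lying in $B_{2^{k+2}}$. The condenser formed by two such curves in this disc has capacity at least an absolute constant; this is the Loewner property of a disc \cite{Hei}. Therefore the left side of \eqref{band} is at least $c(z'-z)^2$, and $z'-z\le C$.

For $k=0$, the elliptic Harnack inequality bounds $e^{qa}$ above and below on $B_4$. Thus $v=(e^{qa}-1)/q$ has bounded oscillation on $\partial B_2$, and $L_qv=\zeta e^{qa}$ is bounded. The maximum principle bounds the oscillation of $v$ on $B_2$, and hence that of $a$. The claim is proved.

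By the claim and elliptic regularity, we can let $R\to\infty$ along a sequence. The limit satisfies \eqref{aeq}, \eqref{band} and the oscillation bound. Its maximum over a disc is attained on the boundary. This gives the upper bounds in \eqref{aann} and \eqref{agrow}.

By \eqref{adiv}, the flux of $e^{qa}(q\nabla a+u+b_q)$ through every circle is zero. The fields $e^{qa}u$ and $-H\nabla^\perp e^{qa}$ have the same flux. So for $r\ge1$,
\[
\int_{|x|=r}e^{qa}(\nabla a-H\nabla^\perp a)\cdot\frac xr=\frac1{2\pi r}\int_{|x|=r}e^{qa}.
\]
It follows that $\int_{|x|=r}|\nabla a|\ge c$, and the Cauchy-Schwarz inequality gives the lower bound in \eqref{aann}. Sum this bound over $A_k,\dots,A_{l-1}$, where $z_k-C\le a\le z_l$, and compare with \eqref{band}. This gives the lower bound in \eqref{agrow}. In particular, the sublevel sets of $a$ are bounded, and \eqref{level} holds for the limit function.

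To prove \eqref{asigma}, write $L_0a=\zeta-g$ with $g=q|\nabla a|^2+b_q\cdot\nabla a$, and let $p_t=p(\cdot,0,t)$. Then
\begin{equation}\label{apt}
\frac{d}{dt}\int ap_t\,dx=\int\zeta p_t\,dx-\int gp_t\,dx .
\end{equation}
By \eqref{gauss}, \eqref{aann} and \eqref{agrow}, $\int ap_t\,dx=\sigma_q(t)+O(1)$ for $t\ge1$. By the H\"older estimate in Theorem~\ref{moser}, $\int\zeta p_t\,dx=p(0,0,t)+O(t^{-1-\alpha/2})$.

For the last term, split the plane into the bands $\{j\le a<j+1\}$. Each band lies in a bounded number of consecutive annuli $A_k$, and each annulus meets a bounded number of bands. On each band, $g$ has integral zero by \eqref{level}, and $L^1$ norm at most $Cq$ by \eqref{aann}. So only the oscillation of $p_t$ on the band matters, and
\[
\Big|\int gp_t\,dx\Big|\le\frac{Cq}{t}\Big(\sum_{4^k\le t}(2^k/\sqrt t)^\alpha+\sum_{4^k>t}e^{-c4^k/t}\Big)\le\frac{Cq}t .
\]
Integrating \eqref{apt} proves \eqref{asigma}. All bounds are uniform in $q$, so we obtain $a_0$ as a locally smooth limit of $a_q$ along a sequence $q\to0$.
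\end{proof}

Two consequences of \eqref{aann} and \eqref{agrow} will be used repeatedly. For $t\ge1$ and $x\neq0$,
\begin{equation}\label{acons}
c\log t-C\le\sigma_q(t)\le C\log t+C,\qquad
|a(x)-\sigma_q(t)|\le C\Big(1+\Big|\log\frac{|x|}{\sqrt t}\Big|\Big).
\end{equation}

\section{The reaction-diffusion-advection case}\label{rda}

In this section we prove Theorem~\ref{free}. We begin with two lemmas that hold for all fixed $\epsilon>0$ and $\chi\ge0$, and will be needed again in Section~\ref{chemsec}. The constants in them may depend on $\epsilon$. The first says that all eggs eventually see the same density of sperm.

\begin{lemma}\label{flat}
Suppose that $E(t)\to0$. For every $\delta>0$, if $t_1$ is large enough and $t_2>t_1$, then $M\le(1+\delta)m+S(t_2)$.
\end{lemma}

\begin{proof}
By \eqref{expo} and \eqref{har}, $\int_1^\infty\inf_{B_1}s\,dt=\infty$. Integrating the equation for $\rho$ along trajectories, we see that $\rho\to0$ uniformly. Also $b\to0$ uniformly. So for each fixed $R\geq1$ and all large $t$, Theorem~\ref{moser} applies with $r=R$ and $\Lambda=1$. It gives
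\[
\osc_{B_1}s(\cdot,t)\le CR^{-\alpha}\inf_{B_R}s(\cdot,t+R^2).
\]
Hence $M-m\le CR^{-\alpha}(m+S(t_2))$. Choose $R$ large.
\end{proof}

The second lemma places most of the sperm at distance about $\sqrt t$.

\begin{lemma}\label{local}
Suppose that $S_0=E_0$ and $E(t)\to0$. Then for large $t$, uniformly in $q$,
\[
\Big|\frac1{E(t)}\int a_qs\,dx-\sigma_q(t)\Big|\le C\log\frac1{E(t)} .
\]
\end{lemma}

\begin{proof}
Let $f=s/E$, which is a probability density, and let $y=|x|/\sqrt t$. By \eqref{acons}, it suffices to bound $\int|\log y|f\,dx$. Splitting the integral at $y=1/E$ and using \eqref{tail}, we get
\begin{equation}\label{outer}
\int f\log_+y\,dx\le C\log(1/E).
\end{equation}
The entropy $h=\int f\log f\,dx$ satisfies
\[
h'=-\int\frac{|\nabla f|^2}{f}\,dx+\chi\int\rho f\,dx+\epsilon\int\rho f\log\frac{e^h}{f}\,dx .
\]
The first integral is at least $4\pi e^{h+1}$ by the logarithmic Sobolev inequality \cite{Carlen}. The second term equals $-(\chi/\epsilon)E'/E$. The third is at most $\epsilon Ee^h$, because $f\log(e^h/f)\le e^h$. So once $\epsilon E\le1$,
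\[
\big(e^{-h}E^{-\chi/\epsilon}\big)'\ge E^{-\chi/\epsilon}\ge E_0^{-\chi/\epsilon}.
\]
Hence $h+\log t\le C\log(1/E)$ for large $t$. By Jensen's inequality, $h\ge\int f\log f_1\,dx$ for every probability density $f_1$. Taking $f_1=c\,t^{-1}y^{-1}(1+y)^{-2}$, we find
\[
\int f\log_+(1/y)\,dx\le h+\log t+C+3\int f\log_+y\,dx .
\]
Together with \eqref{outer}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
By comparison and \eqref{gauss}, $s\le C/(1+t)$ with $C$ independent of $\epsilon$. This gives $E'\ge-C\epsilon E/(1+t)$, and the first claim follows.

Let $S_0=E_0$. Since $L_0a_0=\zeta$ and $a_0$ is bounded on $B_1$,
\begin{equation}\label{freeid}
\int a_0s\,dx=\int a_0s_0\,dx+\int_0^t\!\!\int(\zeta-\epsilon\rho a_0)s\,dx\,d\tau=\int_0^t\!\!\int\zeta s\,dx\,d\tau+O(1).
\end{equation}
Suppose that $E$ has a positive limit. Then the right side is bounded, by \eqref{expo} and \eqref{har}. But the left side tends to infinity, since $s\to0$ uniformly, $S$ is bounded below, and $a_0\to\infty$ at infinity. So $E\to0$.

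Now Lemma~\ref{flat} and \eqref{expo} show that the right side of \eqref{freeid} is $(1+o(1))\epsilon^{-1}\log(1/E)$. By Lemma~\ref{local} and \eqref{asigma}, the left side is $E\sigma+o(1)$. Thus $\epsilon E\sigma=(1+o(1))\log(1/E)$. Taking logarithms gives $\log(1/E)=(1+o(1))\log\sigma$, and \eqref{freelaw} follows.
\end{proof}

\section{The chemotactic case}\label{chemsec}

Throughout this section $\chi>0$ and $S_0\ge E_0$. We work on intervals $[t_1,t_2]$, with $t_1\ge1$, on which $E$ changes little:
\begin{equation}\label{window}
E(t_2)\ge e^{-\eta}E(t_1),\qquad 0<\eta\le1/2 .
\end{equation}
For such an interval and for $0<\theta\le2$, put
\[
q=\chi E(t_1),\qquad S_1=S(t_1),\qquad a=a_q,\qquad\lambda=\theta q,\qquad J(t)=\int e^{\lambda a}s\,dx .
\]
Since $S-E$ is a nonnegative constant, we have $q\le\chi S_1$, and $S\ge e^{-\eta}S_1$ on $[t_1,t_2]$.

We first note that for $t\in[t_1,t_2]$,
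\begin{equation}\label{Jup}
J(t)\le S(t)\exp\big(\lambda\sigma_q(t)+Cq\log(4+1/q)\big).
\end{equation}
Indeed, on the disc $|x|\le(4+1/q)\sqrt t$ we use \eqref{acons}. By \eqref{tail} and \eqref{acons}, the rest of the plane contributes at most $Cq^2e^{\lambda\sigma_q(t)}\le CqS(t)e^{\lambda\sigma_q(t)}$.

The next proposition is the main estimate.

\begin{proposition}\label{key}
There is a constant $K$ with the following property. Assume \eqref{window} and $|\theta-1|\ge K\eta$, and let
\[
\mathcal R=J(t_2)-J(t_1)-\int_{t_1}^{t_2}\!\!\int(\lambda\zeta-\epsilon\rho)e^{\lambda a}s\,dx\,dt .
\]
Then
\[
\sgn(\theta-1)\,\mathcal R\ge c\lambda|\lambda-q|\sum_{k\ge0}e^{\lambda z_k}m_k-C_\eta\lambda\sqrt q\,(m+S_1)-C\eta qS_1e^{\lambda\sigma_q(t_2)} .
\]
\end{proposition}

\begin{proof}
By \eqref{sys} and \eqref{aeq},
\[
\mathcal R=\int_{t_1}^{t_2}\!\!\int\Big(\lambda(\lambda-q)|\nabla a|^2+\lambda(b-b_q)\cdot\nabla a\Big)e^{\lambda a}s\,dx\,dt .
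\]
The first term has the sign of $\theta-1$. By \eqref{aann}, its absolute value is at least $c\lambda|\lambda-q|\sum e^{\lambda z_k}m_k$.

Consider the second term. We have $|\chi E-q|\le\eta q$ on $[t_1,t_2]$. Let $k_0$ be the smallest integer with $2^{-k_0}\le\eta$. By \eqref{drift} and \eqref{aann}, the integral $\int_{A_k}|b-b_q||\nabla a|\,dx$ is at most $C\sqrt q$ for all $k$, and at most $C\eta q$ for $k\ge k_0$. By the second bound in \eqref{har}, the sets $A_k$ with $k<k_0$ contribute at most $C_\eta\lambda\sqrt q(m+S_1)$. The others contribute at most
\[
C\eta q\lambda\sum_{k\ge0}e^{\lambda z_k}M_k .
\]
Let $n$ be the smallest integer with $2^n\ge4\sqrt{t_2}$. For $k<n$ we use $M_k\le C(m_k+S_1)$, together with the bound $\sum_{k<n}e^{\lambda z_k}\le C\lambda^{-1}e^{\lambda\sigma_q(t_2)}$, which follows from \eqref{agrow}. For $k\ge n$ we have $M_k\le C\exp(-2^{k-n})$ by \eqref{tail}. Therefore
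\[
\sum_{k\ge0}e^{\lambda z_k}M_k\le C\sum_{k\ge0}e^{\lambda z_k}m_k+C\Big(\frac{S_1}\lambda+1\Big)e^{\lambda\sigma_q(t_2)} .
\]
If $K$ is large, the sum on the right is absorbed by the first term of $\mathcal R$. Since $\lambda\le CS_1$, the proof is complete.
\end{proof}

We use the concave powers, $\theta<1$, to bound the length of an interval satisfying \eqref{window}. By \eqref{agrow}, there is $\lambda_0>0$ such that $\lambda_0(z_l-z_k)\le(l-k)\log4$ for all $l\ge k$ and all $q$. Set
\[
\ell(t)=\log_+\frac{E(t)}{\epsilon S(t)} .
\]
This function is nonincreasing. Under \eqref{window} it drops by at most $\eta$ on $[t_1,t_2]$.

\begin{corollary}\label{length}
Let $0<\theta<1$, and let $\eta$ be sufficiently small depending on $\theta$. If \eqref{window} holds and $\lambda\le\lambda_0$, then
\begin{equation}\label{step}
\lambda\sigma_q(t_2)\le\max\{\lambda\sigma_q(t_1),\ \ell(t_1)\}+C_{\theta,\eta}.
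\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{key} on the intervals $[t_1,t]$, $t\le t_2$. We drop the term with $\rho$, and bound the term with $\zeta$ by \eqref{har}. This gives
\begin{equation}\label{X}
\sup_{[t_1,t_2]}J+q^2\sum_{k\ge0}e^{\lambda z_k}m_k\le C_\theta X,
\end{equation}
where $X=J(t_1)+C_\eta\lambda(m+S_1)+\eta qS_1e^{\lambda\sigma_q(t_2)}$.

Let $\mu=c_0\min(1,q^2)$, with a small constant $c_0$ to be fixed. Note that $\lambda\log(1/\mu)\le C$. So \eqref{step} follows from \eqref{agrow} if $\mu t_2\le4t_1$. Otherwise, choose $j\ge1$ with $4^j\le\mu t_2<4^{j+1}$. Then $e^{\lambda z_j}\ge ce^{\lambda\sigma_q(t_2)}$.

Split the mass of $s$ at $|x|=2^j$ and integrate in time. Using \eqref{har}, and $4^k\le4^je^{\lambda(z_k-z_j)}$ for $k<j$, we obtain
\begin{align*}
ct_2S_1\le\int_{t_1}^{t_2}S\,dt&\le C\sum_{k<j}4^kM_k+Ct_2e^{-\lambda z_j}\sup J\\
&\le C\mu t_2S_1+Ct_2e^{-\lambda z_j}\Big(\mu\sum_ke^{\lambda z_k}m_k+\sup J\Big).
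\end{align*}
Fix $c_0$ so that the first term on the right is absorbed. Then \eqref{X} gives $S_1e^{\lambda\sigma_q(t_2)}\le C_\theta X$. If $\eta$ is small, the last term of $X$ is absorbed as well. By \eqref{Jup},
\[
e^{\lambda\sigma_q(t_2)}\le C_{\theta,\eta}\Big(e^{\lambda\sigma_q(t_1)}+\frac{\lambda m}{S_1}\Big).
\]
Finally $m\le\eta/\epsilon$ by \eqref{expo}, so $\lambda m/S_1\le Ce^{\ell(t_1)}$.
\end{proof}

We can now prove Theorem~\ref{main}. Given $\eta$, define times $\tau_j$ by $E(\tau_j)=e^{-j\eta}E(1)$, so that $\tau_0=1$. Put
\[
q_j=\chi E(\tau_j),\qquad w_j=q_j\sigma(\tau_j),\qquad\ell_j=\ell(\tau_j),\qquad L=\log(2+1/\epsilon).
\]
By monotonicity of $E$ and $\sigma$,
\begin{equation}\label{between}
e^{-\eta}w_j\le\chi E(t)\sigma(t)\le e^\eta w_{j+1}\qquad\text{for }\tau_j\le t\le\tau_{j+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}a]
Fix $\theta=\min\{1/2,\lambda_0/(\chi E_0)\}$ and a corresponding $\eta$. By Corollary~\ref{length}, \eqref{window} cannot hold for arbitrarily large $t_2$. So all $\tau_j$ are finite, and $E\to0$.

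Let $y_j=1+\sigma_{q_j}(\tau_j)$. By \eqref{asigma} and \eqref{acons},
\[
1+\sigma_{q_{j+1}}(t)\le(1+Cq_j)\big(\sigma_{q_j}(t)+C\big).
\]
Since $\ell\le L$, the estimate \eqref{step} now gives $y_{j+1}\le(1+Cq_j)(y_j+CL/q_j)$. The $q_j$ decrease geometrically. Hence $\prod(1+Cq_j)\le C$, and $y_{j+1}\le CL/q_j$. For $\tau_j\le t\le\tau_{j+1}$ we conclude that $\log t\le Cy_{j+1}\le CL/E(t)$. This is \eqref{unif}. The argument also covers each fixed $\epsilon>1$, with $C$ depending on $\epsilon$.
\end{proof}

By part a, $q_j\log\tau_{j+1}\le CL$. So \eqref{asigma} gives
\begin{equation}\label{replace}
q_j|\sigma_{q_j}(t)-\sigma(t)|\le Cq_jL\qquad\text{for }1\le t\le\tau_{j+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}b]
Take $\epsilon$ so small that $E(1)\ge E_0/2$. Fix $\theta<1$ close to $1$, and then a small $\eta$. In this proof constants may depend on $\theta$ and $\eta$.

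Let $v_j=(\theta w_j-\ell_j)_+$. Once $q_j\le\lambda_0$, the bounds \eqref{step} and \eqref{replace} give
\[
\theta e^\eta w_{j+1}\le\ell_j+v_j+C+Cq_jL .
\]
Since $\ell_j\le\ell_{j+1}+\eta$, it follows that $v_{j+1}\le e^{-\eta}v_j+C+Ce^{-j\eta}L$. By part a, $v_j\le CL$ for all $j$. Iterating, we get
\begin{equation}\label{bup}
\theta w_j\le\ell_j+C+C(j+1)e^{-j\eta}L .
\end{equation}

For the opposite bound, apply Proposition~\ref{key} on $[\tau_j,\tau_{j+1}]$ with $\lambda=(1+K\eta)q_j$. The term with $\zeta$ is at least $c\lambda m$, and the term with $\rho$ is at most $CS_1$ in absolute value. For large $j$, the error $C_\eta\lambda\sqrt{q_j}\,m$ is absorbed. Using \eqref{Jup}, we find
\[
\lambda(m+S_1)\le CS_1e^{\lambda\sigma_{q_j}(\tau_{j+1})} .
\]
On the other hand, $\eta/\epsilon\le M\le C(m+S_1)$ by \eqref{expo} and \eqref{har}. Taking logarithms and using \eqref{replace},
\begin{equation}\label{blow}
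\ell_j\le(1+K\eta)e^\eta w_{j+1}+C+Ce^{-j\eta}L .
\end{equation}
Recall that $\ell\le L$. To obtain \eqref{sharp} from \eqref{between}, \eqref{bup} and \eqref{blow}, first choose $1-\theta$ and $\eta$ small in terms of $\delta$. Then choose $\delta'$ so small that $\epsilon\le\delta'$ and $E(t)\le\delta'$ force $L$ and $j$ to be large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}c]
Now $\epsilon$ is fixed and $S=E$. Fix a small $\eta$, let $\theta$ be one of $\theta_\pm=1\pm K\eta$, and let $j\to\infty$. The $w_j$ are bounded by part a. We evaluate each term of Proposition~\ref{key} on $[\tau_j,\tau_{j+1}]$, writing $E_j=E(\tau_j)$.

Jensen's inequality and Lemma~\ref{local} give a lower bound for $J$ that matches \eqref{Jup}, because $q_j\log(1/q_j)\to0$. With \eqref{replace}, this yields
\[
J(\tau_j)=E_j\big(e^{\theta w_j}+o(1)\big),\qquad
J(\tau_{j+1})=E_j\big(e^{-\eta}\exp(\theta e^\eta w_{j+1})+o(1)\big).
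\]
By \eqref{expo} and Lemma~\ref{flat}, both $m$ and $M$ tend to $\eta/\epsilon$. Also $e^{\lambda a}\to1$ uniformly on $B_1$. Hence
\[
\int_{\tau_j}^{\tau_{j+1}}\!\!\int(\lambda\zeta-\epsilon\rho)e^{\lambda a}s\,dx\,dt=E_j\Big(\theta\eta\frac\chi\epsilon-1+e^{-\eta}+o(1)\Big).
\]
The two error terms in Proposition~\ref{key} are $O(E_j^{3/2})$. Dividing by $E_j$, we see that
\[
e^{-\eta}\big(\exp(\theta e^\eta w_{j+1})-1\big)-\big(e^{\theta w_j}-1\big)-\theta\eta\frac\chi\epsilon
\]
is at least $-o(1)$ for $\theta=\theta_+$, and at most $o(1)$ for $\theta=\theta_-$. Define
\[
F_\pm(v)=\frac{e^{-\eta}\big(\exp(\theta_\pm e^\eta v)-1\big)-\big(e^{\theta_\pm v}-1\big)}{\theta_\pm\eta}.
\]
Pass to subsequences along which $w_{j+1}$ tends to its lower limit or to its upper limit. We obtain
\[
F_+\big(\liminf w_j\big)\ge\frac\chi\epsilon\ge F_-\big(\limsup w_j\big).
\]
The functions $F_\pm$ are increasing on $[0,\infty)$. As $\eta\to0$, both converge to the strictly increasing function $1+(v-1)e^v$. In view of \eqref{between}, letting $\eta\to0$ gives $\chi E(t)\sigma(t)\to w$.
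\end{proof}

\section{Periodic flows and diffusing eggs}\label{persec}

In the periodic case we have test functions that satisfy pointwise inequalities. Fix $0<\gamma\le1$. Let $\phi$ be a smooth function on $\Rm^2$ that agrees outside $B_1$ with a positive solution of \eqref{eig}, homogeneous of degree $2\gamma$. Let $N_{jk}$ and $N'_{jk}$ be periodic solutions of
\[
L_0N_{jk}=\langle u_kN_j\rangle-u_kN_j-2\partial_kN_j,\qquad L_0N'_{jk}=-\partial_kN_j .
\]
They exist because the right sides have mean zero. Summing over repeated indices, set
\[
\psi=C_0+\phi+N_j\partial_j\phi+N_{jk}\partial_j\partial_k\phi+\chi E(t)N'_{jk}\,\partial_k(G*\zeta)\,\partial_j\phi .
\]
If $C_0$ is large, then $\psi$ is comparable to $(1+|x|)^{2\gamma}$. Since $\gamma\le1$, we also have $|\partial_t\psi|\le C|E'|$. So the time derivative of $\psi$ contributes a bounded total amount to $\int\psi s\,dx$.

The equation for $N_j$ shows that the symmetric part of $\delta_{jk}+\langle u_kN_j\rangle$ is $D_{jk}$. The last term of $\psi$ cancels the oscillating term $b_k\partial_kN_j\partial_j\phi$ in $b\cdot\nabla\psi$. Using \eqref{drift}, \eqref{eig} and $x\cdot\nabla\phi=2\gamma\phi$, we get for $|x|\ge2$
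\begin{equation}\label{barrier}
(L_0+b\cdot\nabla)\psi=\frac\gamma\pi\big(Q(\gamma)-\chi E(t)\big)\frac{\phi}{|x|^2}+O(|x|^{2\gamma-3}).
\end{equation}
The left side is bounded on $B_2$. Note also that $Q(\gamma)>0$, since $D_{jk}\partial_j\partial_k(x\cdot D^{-1}x)^\gamma>0$.

\begin{proof}[Proof of Theorem~\ref{periodic}]
The case $\beta<1$ follows from \eqref{triv}. Let $\beta>1$ and $T=\epsilon^{-\beta}$, and fix a small $\delta>0$. Constants may now depend on $\gamma$ and $\delta$.

For the upper bound take $1/\beta<\gamma<1$. Suppose that $\chi E(T)\ge Q(\gamma)+\delta$ and $S(T)\ge\delta$. By \eqref{barrier} there is $R$ such that on $[0,T]$,
\[
(L_0+b\cdot\nabla)\psi\le-c(1+|x|)^{2\gamma-2}+C\mathbf 1_{B_R}.
\]
Hence for $t\le T$,
\[
\int(1+|x|)^{2\gamma}s(x,t)\,dx+\int_0^t\!\!\int(1+|x|)^{2\gamma-2}s\,dx\,d\tau\le C+C\int_0^T\!\!\int_{B_R}s\,dx\,d\tau .
\]
We have $T^\gamma\le(1+|x|)^{2\gamma}+T(1+|x|)^{2\gamma-2}$. Multiply this by $s$, integrate in $x$, and average over $[0,T]$. This gives
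\begin{equation}\label{occup}
\delta T^\gamma\le C+C\int_0^T\!\!\int_{B_R}s\,dx\,dt .
\end{equation}
By \eqref{har} and \eqref{expo}, $E(T)\le Ce^{-c\epsilon T^\gamma}$. This tends to zero, contrary to our assumption. Letting $\delta\to0$ and $\gamma\downarrow1/\beta$, we get $\limsup E(T)\le\max\{E_0-S_0,\,Q(1/\beta)/\chi\}$.

For the lower bound take $\gamma<1/\beta$. Let $t_1$ be the first time in $[1,T]$ at which $\chi E\le Q(\gamma)-\delta$; if there is none, there is nothing to prove. By \eqref{barrier}, after time $t_1$ we have $(L_0+b\cdot\nabla)\psi\ge c|x|^{2\gamma-2}$ outside a fixed disc containing $B_2$. Choose $z$ larger than all values of $\psi$ on this disc. Let $\Psi$ be smooth and convex, with $\Psi=0$ on $(-\infty,z]$ and $\Psi'=1$ on $[z+1,\infty)$.

Then $\Psi(\psi)$ vanishes on the support of $\rho$. Moreover, $(L_0+b\cdot\nabla)\Psi(\psi)$ is nonnegative, and is at least $c$ on some fixed unit disc. Take $R$ so that $B_R$ contains this disc. Testing the equation with $\Psi(\psi)$ and using \eqref{tail}, we obtain
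\[
\int_{t_1}^T\inf_{B_R}s\,dt\le C+C\int(1+|x|)^{2\gamma}s(x,T)\,dx\le CT^\gamma .
\]
By \eqref{har} and \eqref{expo}, $E(T)\ge E(t_1)e^{-C\epsilon T^\gamma}$, and $\epsilon T^\gamma\to0$. Letting $\delta\to0$ and $\gamma\uparrow1/\beta$, we get $\liminf E(T)\ge\min\{E_0,\,Q(1/\beta)/\chi\}$. Since $E_0-S_0\le E\le E_0$ at all times, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diffeggs}]
Let $\beta'=\min(\beta,\nu)$ and $T=\epsilon^{-\beta'}\le1/\kappa$. Put $I_0=[0,1/\kappa]$ and $I_j=[4^{j-1}/\kappa,4^j/\kappa]$ for $j\ge1$. Comparison with the heat equation gives
\[
\rho(x,t)\le C4^{-j}\exp(-2|x|/2^j),\qquad t\in I_j .
\]
So after the scaling of Section~\ref{linsec} with factor $2^j$, we have on $I_j$
\begin{equation}\label{dbounds}
\rho\le Ce^{-2|x|},\qquad|b|\le C,\qquad|b-\chi E\nabla G|\le C|x|^{-2}\ \text{ for }|x|\ge1,
\end{equation}
with $C$ independent of $j$ and $\epsilon$.

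The upper bound needs proof only if $\beta'>1$. Take $1/\beta'<\gamma<1$, and suppose that $\chi E(T)\ge4\pi\gamma+\delta$ and $S(T)\ge\delta$. By \eqref{dbounds} with $j=0$, the estimate \eqref{barrier} holds on $[0,T]$. So do \eqref{occup} and the second bound in \eqref{har}. Hence, for each fixed large $R$ and small $\epsilon$,
\[
\int_1^T\inf_{B_R}s\,dt\ge c_RT^\gamma .
\]
Represent $E(T)$ by the Feynman-Kac formula, and separate the paths that leave $B_R$. Since $\kappa T\le1$, we get $E(T)\le E_0\exp(-c_R\epsilon T^\gamma)+Ce^{-cR^2}$. This is a contradiction for large $R$ and small $\epsilon$. As $E(\epsilon^{-\beta})\le E(T)$, the upper bound follows.

We turn to the lower bound. The interval $[0,\epsilon^{-\beta}]$ meets $O(\log(1/\epsilon))$ of the $I_j$. After scaling, each intersection lies in $[0,T]$. By \eqref{dbounds}, the mass that reacts on each of them is at most $C\epsilon T$. This settles the case $\beta'<1$.

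Let $\beta'>1$ and $\gamma<1/\beta'$, and consider only the times at which $\chi E\le4\pi\gamma$. In the scaled variables, with $r=|x|$, we have $-b\cdot x/r\le B(r)$. Here $B=C$ for $r\le1$ and $B=2\gamma/r+C/r^2$ for $r>1$. Define a radial function $\varphi$ by $\varphi(0)=0$ and
\[
r\varphi'(r)=\int_0^rye^{-y}\exp\Big(\int_y^rB\Big)\,dy .
\]
Then $0\le\varphi\le C(1+r)^{2\gamma}$ and $\Delta\varphi+b\cdot\nabla\varphi\ge e^{-r}$. For small $\epsilon$, \eqref{dbounds} gives
\[
\frac d{dt}\int\varphi s\,dx\ge\int(e^{-r}-\epsilon\rho\varphi)s\,dx\ge c\int\rho s\,dx .
\]
The bound $x\cdot b\le C$ follows from \eqref{dbounds} and is invariant under the scaling. So $\int|x|^2s\,dx\le C(1+t)$ in the original variables. In the scaled variables this moment is at most $CT$, and H\"older's inequality gives $\int\varphi s\,dx\le CT^\gamma$. Thus the mass that reacts at these times is at most $C\epsilon T^\gamma$ on each interval. Therefore
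\[
E(\epsilon^{-\beta})\ge\min\{E_0,\ 4\pi\gamma/\chi\}-C\epsilon^{1-\gamma\beta'}\log(1/\epsilon).
\]
Let $\epsilon\to0$ and then $\gamma\uparrow1/\beta'$, and recall that $E\ge E_0-S_0$.
\end{proof}

\noindent\it Remark. \rm
The effect is specific to the plane. Consider \eqref{sys} in $\Rm^3$, with the Newtonian kernel, $u=0$ and $\kappa=0$. Then $|b|\le B(r)=C(1+r)^{-2}$. The radial solution of $\varphi''+2\varphi'/r-B\varphi'=\mathbf 1_{r<1}$ with $\varphi(0)=\varphi'(0)=0$ is increasing and bounded. Testing with it gives $\int_0^\infty\!\int_{B_1}s\,dx\,dt\le C$. So for fixed $\chi$, only a mass $O(\epsilon)$ is ever fertilized. This supports the suggestion in \cite{KR10} that gametes have a mathematical reason to rise to the surface.

\end{document}
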